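# Best fit is asymptotically optimal for dynamic storage allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Items of random size arrive at rate $r$, are stored contiguously on the half-line, and leave after exponential times. We prove that best fit wastes only $o(r)$ space in steady state, outside an event of exponentially small probability. This holds for sizes with a bounded, locally positive density on an interval $[a,b]$ with $a>0$, and for every finitely supported size distribution. For finitely supported distributions we prove the same for first fit. This establishes the 1985 conjecture of Coffman, Kadota and Shepp, in its original form, for those distributions.

## 1. Introduction

Items arrive in a Poisson stream of rate $r$. Their sizes are i.i.d. with law $H$ and mean $M$, and their lifetimes are independent exponentials of mean 1. Each item occupies an interval of $[0,\infty)$ and is never moved.

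Let $N$ be the number of items present, $V$ their total size, and $R$ the right endpoint of the rightmost item. A *hole* is a maximal vacant interval in $[0,R)$. There are two classical placement rules [4, 6].

- *First fit* chooses the leftmost hole that is long enough.
- *Best fit* chooses the shortest hole that is long enough, and the leftmost of these in case of a tie.

The item goes at the left end of the chosen hole, and what is left of the hole is the *remainder*. If no hole is long enough, the item is placed at $R$. We call this an *overflow*.

The process regenerates when the memory empties, and we use its stationary version. Then $\mathbb EV=Mr$. A rule is *asymptotically optimal* if $\mathbb ER/(Mr)\to1$ as $r\to\infty$.

### Previous results

Coffman, Kadota and Shepp proved that first fit is asymptotically optimal when all items have the same size [1]. They conjectured this for general $H$ [2].

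Coffman and Leighton [3] showed that every online rule wastes $\Omega(\sqrt{r\log\log r})$ space. They achieved $O(\sqrt r\log^{3/4}r)$ with a specially designed rule that aligns items to slots laid out in advance. Their upper bound does not apply to either classical rule.

Ernst, Stolyar and Wang [5] treat first fit when the possible sizes form a finite set or a sequence increasing to infinity. They prove that the items become sorted by size, and that the vacant space *inside $[0,Mr]$* is $o(r)$. They do not bound $R$, which is determined by a single item that may have been placed during a rare fluctuation.

Best fit is very poor in the worst case [7] and good in simulations [8, 10]. To our knowledge, its asymptotic optimality was not known for any non-degenerate $H$. Nor was either rule known to be optimal, even in the sense of [5], for any continuous $H$.

### New results

We consider two classes of distributions.

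- **(D)** $H$ has a bounded density supported on $[a,b]$, where $0<a<b<\infty$. The density is bounded away from zero on compact subsets of $(a,b)$.
- **(F)** $H$ has finite support, with least point $a>0$ and greatest point $b$.

**Theorem 1.** *Assume (D) or (F). Under best fit, for every $\epsilon>0$ there is $\xi>0$ such that*
$$\mathbb P\big(R>(M+\epsilon)r\big)\le e^{-\xi r}\quad\text{for all large }r.$$
*Moreover, $\mathbb ER/(Mr)\to1$.*

**Theorem 2.** *Assume (F). The same conclusions hold under first fit.*

In particular, a memory of length $(M+\epsilon)r$ suffices for an exponentially long time. Two natural cases remain open: first fit with continuous sizes, and best fit with sizes accumulating at $0$.

### Idea of the proof of Theorem 1

A departing item leaves a hole at least as long as itself, and best fit matches later arrivals to these holes efficiently. This matching viewpoint comes from [3, 9]. We use it to show that a stock of long holes decays at most at a bounded exponential rate (§3). An overflow therefore shows that long holes have been scarce for a long time.

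If space is nevertheless being wasted, there is a largest length $m\le b$ at which holes are plentiful. We reach a contradiction by moving holes of length nearly $m$ to the right until they merge with others (§6). A hole moves when its right neighbour departs and is replaced, a mechanism used for first fit in [5].

With continuous sizes a moved hole changes length slightly, and it might then be filled at once. In §4 we show that hole lengths do not cluster on the scale $1/r$. This yields a set of lengths of positive measure at which a moved hole survives.

## 2. Preliminaries

An event is *negligible* if its probability is $O(e^{-\xi r})$ for some $\xi>0$. Its complement then holds *with overwhelming probability* (w.o.p.). We write "$X=o(r)$ w.o.p." if $\{|X|>\eta r\}$ is negligible for each $\eta>0$. Constants $C$ never depend on $r$.

We use three standard facts on bounded time intervals. They follow from Poisson tail bounds and Bernstein's inequality for martingales, stopped if $N$ exceeds $2r$.

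**(P1) Populations.** W.o.p. and uniformly in time, $N\le2r$, $V=Mr+o(r)$, and the number of items with size in a given interval $J$ is $rH(J)+o(r)$. A time interval of length $\tau$ contains at most $3\tau r+o(r)$ transitions. So a count with bounded jumps changes by $O(\tau r)+o(r)$ in time $\tau$. We refer to this as *continuity*.

**(P2) Compensators.** A sum of bounded contributions over transitions equals its compensator plus a martingale $\mathcal M$, and $\sup|\mathcal M|=o(r)$ w.o.p. The probability bound depends only on the tolerance, the length of time, and the bound on the contributions.

If time is cut into slices of length $q/r$, with $q$ fixed, the oscillations of $\mathcal M$ over the slices sum to at most $Cr/\sqrt q$ w.o.p. Indeed, each has conditional mean at most $C\sqrt q$ by Doob's inequality, and has Poisson tails.

**(P3) Trials.** Suppose that from each time in an adapted set $F$, a specified outcome occurs within time $\ell/r$ with conditional probability at least $p$. Start a trial at the first time in $F$, wait $\ell/r$, and repeat. The trials cover $F$, so w.o.p. at least $pr|F|/\ell-o(r)$ of them succeed.

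**Typical paths.** We use only countably many w.o.p. statements. Their parameters are rational or determined by $H$, and all selections of items are made by fixed measurable rules. By stationarity, each statement holds w.o.p. simultaneously for all integer time shifts of size at most $r$.

Suppose events $E_r$ are not negligible. By diagonalization there are a sequence $r\to\infty$ and sample paths in $E_r$ that satisfy each of these statements, with all its shifts, for large $r$. We call such paths *typical*. Along them $o(r)$ has its ordinary meaning, and "of order $r$" means at least $\delta r$ for some fixed $\delta>0$. We pass to subsequences freely.

For an integer $x$, define the event
$$E_r(x)=\{\text{an overflow occurs at some }u\in[0,1],\ R(u)\ge x-3,\text{ and }R\le x\text{ on }[-r,u]\}.$$

**Lemma 1.** *For either rule, the conclusions of Theorem 1 follow if $E_r(x_r)$ is negligible for every $\epsilon>0$ and all integers $x_r\in[(M+\epsilon)r,\,6br]$.*

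*Proof.* At an overflow all holes are shorter than $b$, so just afterwards $R\le2bN$. Thus $R$ crosses a level $y$ upwards at rate at most $r\,\mathbb P(2b(N+1)>y)$. It crosses downwards at rate at least $\mathbb P(y<R\le y+a)$, and the two rates are equal. Since $N$ is Poisson, summing over $y=5br+ka$ shows that $\mathbb E[R;\,R>5br]$ is exponentially small. It therefore suffices to prove the tail bound.

W.o.p. $R\le5br$ on $[-2r^4,0]$, and every subinterval of length $r^2$ contains an overflow. The latter holds because $R$ increases only at overflows, while it falls by at least $a$ at rate 1.

Let $u$ maximize $R(u)+u/r^2$ among the overflow times in $[-2r^4,0]$. Comparison with the last overflow gives $R(u)\ge R(0)-1$ and $u\ge-r^4$. For $v\in[u-r-1,u]$, comparison with the last overflow up to time $v$ gives $R(v)\le R(u)+2$.

So if $R(0)>(M+2\epsilon)r$, an integer shift of $E_r(x)$ occurs, with $x=\lceil R(u)\rceil+2$. There are only polynomially many shifts and values of $x$. ∎

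In §§3–7 the rule is best fit. We suppose that $E_r(x)$ is not negligible for some such $x=x_r$, take typical paths in it, and derive a contradiction.

## 3. Long holes persist

One hole *precedes* another if it is shorter, or equally long and further left. Best fit takes the first hole in this order that is long enough.

The *span* of an item is the length of the hole that its departure would create. For the rightmost item we set the span to $0$. Define
$$\sigma_c=\#\{\text{items with size}<c\le\text{span}\},\qquad B_c=\#\{\text{holes of length}\ge c\}.$$
For $0<c\le b$, define also
$$A_c=\Big\lfloor\frac{x-R}{b}\Big\rfloor+\sum_{\text{holes of length }g\ge c}\max\big(1,\lfloor g/b\rfloor\big),\qquad \hat A_c(t)=e^{2t}A_c(t).$$
We work on a bounded time interval during which $R\le x$, so that $B_c\le A_c\le B_c+A_b$.

Fix $0\le c'<c$, and let $Y$ be the process with the following jumps.

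- At a departure, $Y$ changes by $\mathbf 1\{\text{span}\ge c\}$ minus the number of adjacent holes of length at least $c$.
- At an arrival of size greater than $c'$, $Y$ decreases by 1.

The number of items with span at least $c$ is $\sigma_c+rH([c,\infty))+o(r)$. Hence
$$dY=\big(\sigma_c-2B_c-rH((c',c))+o(r)\big)\,dt+d\mathcal M. \tag{1}$$
Call an arrival a *breach* if its size is at most $c'$ and it finds no hole with length in $[c',c)$. Then
$$A_c-Y\ \text{ and }\ B_c-Y\ \text{ decrease only at breaches, and by at most }1. \tag{2}$$

To check (2), note that any arrival lowers $A_c$ and $B_c$ by at most 1. An arrival of size at most $c'$ that is not a breach enters a hole shorter than $c$, and changes neither count. For departures, the weight $\max(1,\lfloor g/b\rfloor)$ is nondecreasing in $g$. Merging two holes of length at least $c$, or merging one with $[R,x)$, loses at most one unit of weight.

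By (1) and (2), if $(u,t]$ contains no breach, then
$$\hat A_c(t)-\hat A_c(u)\ge\int_u^t e^{2v}\big(\sigma_c-rH((c',c))-o(r)\big)\,dv-C\operatorname{osc}_{[u,t]}\mathcal M. \tag{3}$$

**Lemma 2.** *Let $0<c\le b$ and $\zeta>0$. There are martingales $\mathcal M_1,\dots,\mathcal M_k$ as in (P2) such that, for all $u\le t$,*
$$\hat A_c(t)-\hat A_c(u)\ge-C(\zeta r+o(r))(t-u)-C\sum_{j\le k}\big(1+\operatorname{osc}_{[u,t]}\mathcal M_j\big). \tag{4}$$
*Here $k$ does not depend on $r$, and $C$ does not depend on $\zeta$. In particular,*
$$A_c(t)\ge e^{-2(t-u)}A_c(u)-o(r). \tag{5}$$

*Proof.* Choose $0=c_0<c_1<\dots<c_k=c$ with $H((c_{j-1},c_j))\le\zeta$. We prove (4) for $c_j$ by induction on $j$, using the pair $(c_{j-1},c_j)$ in (1)–(3).

If $(u,t]$ contains no breach for this pair, use (3). This is always the case for $j=1$.

Otherwise let $v$ be the last breach. Then $A_{c_j}(v-)=A_{c_{j-1}}(v-)$, while $A_{c_j}(u)\le A_{c_{j-1}}(u)$. Apply the induction hypothesis on $[u,v)$ and (3) on $(v,t]$. The jump at $v$ costs at most $C$.

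Finally, (5) follows because $\zeta$ is arbitrary. ∎

**Lemma 3.** *Let $I\subset[0,1]$ be a time interval on which $A_b$ and $B_c$ are $o(r)$.*

*(i) Suppose that throughout $I$ some hole has length in $[c',c)$. Then*
$$\int_I\sigma_c\,dt+\#\{\text{arrivals in }I\text{ leaving a remainder}\ge c\}\le rH((c',c))\,|I|+o(r).$$

*(ii) Suppose that $c\le b$ and $\sigma_c\ge(H((c',c))+\kappa)r$ on $I$, where $\kappa>0$. Then*
$$\lim_{K\to\infty}\limsup_{r\to\infty}\big|\{t\in I:\text{more than }K\text{ holes have length in }[c',c)\}\big|=0.$$

*Proof.* (i) There are no breaches, and each arrival counted on the left increases $B_c-Y$ by 1. Integrate (1).

(ii) Cut $I$ into slices of length $q/r$. Call a slice *busy* if, throughout it, some hole has length in $[c',c)$. Apply (3) to the busy slices and (4) to the others. The increments of $\hat A_c$ sum to $o(r)$, so by (P2),
$$\kappa\cdot(\text{total length of busy slices})\le C\zeta+C_\zeta/\sqrt q+o(1).$$

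A transition changes the number of holes with length in $[c',c)$ by at most 2. If this number exceeds $K$ during a slice, the slice is busy or contains at least $K/2$ transitions. Slices of the second kind have total length at most $6q/K+o(1)$.

Let $r\to\infty$, $K\to\infty$, $q\to\infty$ and $\zeta\to0$, in that order. ∎

## 4. Hole lengths do not cluster

In this section assume (D). Call the intervals $[i/r,(i+1)/r)$ *cells*. Given $\nu_j>0$, call a state *$j$-spread* if the following holds: whenever at least $r/j$ holes have lengths in $[1/j,b]$, their lengths meet more than $\nu_jr$ cells.

**Lemma 4.** *For every $j\ge1$ there are $\nu_j>0$ and an integer $T_j$ with the following property. W.o.p. the state is $j$-spread throughout all but a fraction $2^{-j-2}$ of the intervals $[k,k+1]\subset[0,T_j]$.*

*Proof.* Put $\delta=1/j$ and $\rho=\min(a,\delta)/3$. In this proof $C$ depends only on $H$ and $\delta$. We choose a small $\gamma>0$, then a large integer $n$, and then consider sets $S\subset[\delta,b]$ of sufficiently small measure.

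*A potential.* Put $S_0=S$. Let $S_{k+1}$ be the union of $S_k$ and all closed intervals $J$ with $|J\cap S_k|>|J|/n$. The Hardy–Littlewood maximal inequality gives $|S_{k+1}|\le Cn|S_k|$. Also, each point of $S_{k+1}$ is within distance $n|S_k|$ of $S_k$. Set
$$\phi=\frac1n\sum_{k=0}^{n-1}\mathbf 1_{S_k}.$$
Then $\phi=1$ on $S$. If $|S|$ is small, then $\int\phi$ is small and $\phi$ vanishes outside $[\delta/2,b+1]$.

For every closed interval $J$ and every $d\in J$,
$$\frac1{|J|}\int_J(\phi-\phi(d))_+\le\frac2n. \tag{6}$$
To see this, write $\phi(d)=1-k/n$. The claim is trivial if $k\le1$. Otherwise $d\notin S_{k-1}$, so $S_{k-2}$ fills at most a fraction $1/n$ of $J$. Off $S_{k-2}$ we have $\phi\le\phi(d)+1/n$.

Let $\mathcal E$ consist of $0$ and the endpoints of all items present. With $\max\emptyset=0$, define
$$\Phi=\iint\max\big\{\phi(f-e):e,f\in\mathcal E,\ |e-u|\le\rho,\ |f-v|\le\rho\big\}\,du\,dv.$$
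Since sizes are at least $a$, a unit interval contains at most $C$ points of $\mathcal E$. So $0\le\Phi\le C(N+1)$, and the jumps of $\Phi$ are bounded by $C$.

*Departures.* A departure never increases $\Phi$. Suppose a hole $[e,f)$ has length in $S$ and its right neighbour departs. Then $f$ leaves $\mathcal E$, and no other point of $\mathcal E$ lies within $2\rho$ of $f$. So $\Phi$ falls by at least $4\rho^2$.

*Arrivals.* An arrival adds at most one point to $\mathcal E$, namely its right endpoint $f'$. Sizes outside $[a+\gamma,b-\gamma]$ have probability at most $C\gamma$.

Condition on the size lying in that range, and on the place chosen for the item. The size then ranges over an interval of some length $\Delta$. Its conditional density is at most $\Lambda/\Delta$, where $\Lambda$ depends only on $H$ and $\gamma$. There are three cases.

1. If $\Delta\ge\gamma$, the mean increase of $\Phi$ is at most $C\Lambda\gamma^{-1}\int\phi$.
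2. Suppose $\Delta<\gamma$, and the item overflows or enters a hole longer than $b-\gamma$. Its size then exceeds $b-2\gamma$. These cases have total probability at most $C\gamma$.
3. Otherwise $\Delta<\gamma$, and $f'$ ranges over $[f-\Delta,f]$, where $f\in\mathcal E$ is the right end of the hole. Compare each new pair involving $f'$ with the old pair obtained by replacing $f'$ with $f$. Their squares in the integral differ by area at most $C\gamma$. By (6), the mean increase of $\Phi$ is at most $C(\gamma+\Lambda/n)$.

With $n$ large and then $|S|$ small, the mean increase per arrival is at most $C\gamma$.

Take $T=\lceil1/\gamma\rceil$. By (P2),
$$\int_0^{T+1}\#\{\text{holes with length in }S\}\,dt\le C\gamma Tr, \tag{7}$$
except with probability $O(e^{-\xi r})$, uniformly in $S$.

*A union bound.* Consider the sets $S$ obtained by intersecting $[\delta,b]$ with a union of at most $\nu Tr$ cells. If $\nu$ is small enough, these sets have sufficiently small measure, and there are at most $e^{\xi r/2}$ of them. So w.o.p. (7) holds for all of them at once. Put $\nu_j=\nu$ and $T_j=T$.

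Call a unit interval bad if the state fails to be $j$-spread at some time in it. For each bad interval choose such a time and a witnessing set of holes. Let $S$ be formed from all the cells that their lengths meet.

By (P1), at least $\delta r/2$ holes of each witnessing set survive for time $\delta/20$. So (7) bounds the number of bad intervals by $C\gamma T$. Choose $\gamma$ with $C\gamma\le2^{-j-2}$. ∎

## 5. Choosing a time window

**Lemma 5.** *After shifting time, we may assume that the typical paths have the following properties throughout $[0,1]$.*

- **(W1)** *$R\le x$, $A_b=o(r)$, and $B_c$ is of order $r$ for some $c>0$.*
- **(W2)** *For each $c\in(0,b]$ that is rational or an atom of $H$, either $B_c=o(r)$ throughout, or $B_c$ is of order $r$ throughout.*
- **(W3)** *In case (D), for each $j$, the state is $j$-spread once $r$ is large.*

*Proof.* At the overflow in $E_r(x)$ we have $A_b=O(1)$. By (5), $A_b=o(r)$ on $[-T,0]$ for every fixed $T$.

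Hence $R=x-o(r)$ there, and the holes have total length at least $\epsilon r-o(r)$. Holes of length at least $b$ contribute at most $2bA_b$. Holes shorter than $\epsilon/4$ contribute at most $\epsilon r/2$. So $B_{\epsilon/4}\ge\epsilon r/(3b)$ on $[-T,0]$ for large $r$.

List the values $c$ in (W2) as $c_1,c_2,\dots$. Fix $i$, and for $j\le i$ put $f_j=\log(A_{c_j}/r+1/i)$. By (5), for large $r$ we have $f_j(t)\ge f_j(u)-2$ whenever $u\le t\le u+1$. Therefore
$$\operatorname{osc}_{[k,k+1]}f_j\le f_j(k+1)-f_j(k)+4.$$

Take $T$ to be large and, in case (D), a multiple of $T_1,\dots,T_i$. Since $A_{c_j}\le Cr$, these oscillations average at most 5 over the unit intervals of $[-T,0]$. So they exceed $5\cdot2^{j+2}$ on at most a fraction $2^{-j-2}$ of the intervals.

Together with the exceptions in Lemma 4, this excludes at most half of the intervals. Choose one that remains, and shift it to $[0,1]$.

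Now let $i\to\infty$ sufficiently slowly with $r$. Pass to a subsequence on which every $A_{c_j}(0)/r$ converges. The oscillation bounds give (W2), because $A_c-B_c=o(r)$. ∎

## 6. Proof of Theorem 1 under (D)

Let $m\in(0,b]$ be the supremum of those $c$ for which $B_c$ is of order $r$. If $c'<m<c$, then $B_c=o(r)$, and at all times some hole has length in $[c',c)$. Applying Lemma 3(i) and letting $c',c\to m$ gives:
$$\text{for each }\eta>0,\text{ only }o(r)\text{ arrivals leave a remainder}\ge m+\eta. \tag{8}$$

A run of $L$ consecutive items, not including the first or last item in memory, defines a *word*
$$w=(y_0,s_1,y_1,\dots,s_L,y_L).$$
Here the $s_i$ are the sizes, and the $y_i\ge0$ are the vacant lengths before, between and after the items. Write $g=y_0+s_1+y_1$ for the span of the first item.

Give each run mass $1/r$. The resulting measures are tight by (W1). By continuity, along a subsequence they converge weakly, for every $L$ and $t$, to measures $\mu_t^L$ that are Lipschitz in $t$ in total variation. Under $\mu^L_t$, the size $s_1$ has law $H$, and almost every word has all $y_i\le m$.

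Define the open set
$$U_t=\{c:\ \mu_t^1(s_1<c<g)>0\}\subset(a,\infty).$$
It has three properties.

- **(U1)** $m\notin U_t$. Otherwise, by continuity, $\sigma_c$ would be of order $r$ on a fixed time interval, uniformly for $c$ slightly above $m$. This contradicts Lemma 3(i) as $c',c\to m$.
- **(U2)** Every word in the support of $\mu_t^L$ has $(s_1,g)\subset U_t$.
- **(U3)** Almost every word with $g>s_1$ has $s_1\in U_t$. Otherwise, by (U2), $s_1$ is the left endpoint of a component of $U_t$. These points form a countable set, and $H$ has no atoms.

The next lemma replaces the first item of a word by an item of size close to a prescribed value $s'$.

**Lemma 6.** *Let $t\in(0,1)$ be rational, and let $w$ be a word in the support of $\mu_t^L$ with $y_0>0$. Suppose that*
$$m<s'<\min(g,b)\qquad\text{and}\qquad[s',\min(g,b))\subset U_t.$$

*(i) Then $g-s'\le m$.*

*(ii) Suppose also that $g-s'=y_0$ and $L\ge2$. Then each neighbourhood of $(y_0,s_2,y_2,\dots,s_L,y_L)$ has positive $\mu^{L-1}_{t+\tau}$-mass for all sufficiently small rational $\tau>0$.*

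*Proof.* For (i), suppose instead that $g-s'>m$. We treat both parts together.

*Step 1: parameters.* Choose $m<c_0<c_1<s'$ with $[c_0,s']\subset U_t$. Let $g^*$ be the smaller of $b$ and the right endpoint of the component of $U_t$ containing $s'$.

Take a small open box $O$ around $w$. By (U2), almost every word in $O$ has $\min(g,b)\le g^*$.

Since $\mu^L_t(O)>0$, we can fix $\delta>0$ with the following property. For any open $O'\subset O$ of the same mass and all large $r$, there are $2\lceil\delta r\rceil$ runs at time $t$ with words in $O'$. These runs are disjoint even when their two flanking items are included.

Choose $\theta'<m<\theta<c_0$ and $s'<c_2<g^*<c_3$ so that
$$H((\theta',\theta])+H([c_2,c_3])<\delta/4. \tag{9}$$
Let $O'$ be the part of $O$ where all $y_i<\theta$ and $\min(g,b)<c_3$. Select the runs, and *mark* the first item in half of them.

We work on $I=[t,t+\tau]$, where $\tau$ is small in terms of all the choices so far.

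The compact set $[c_0,c_2]$ lies in $U_t\cap(m,b)$. So it is covered by finitely many intervals $[c',c)$ that satisfy the hypothesis of Lemma 3(ii) on $I$. Thus, for some $K$ and all large $r$,
$$\text{at most }K\text{ holes have length in }[c_0,c_2],\text{ except for total time }\delta\tau/20. \tag{10}$$

*Step 2: holes that are certain to survive.* At time $t$, reveal the departure times of all unmarked items then present. Reveal also the times and sizes of all arrivals in $I$ of size at most $\theta$. The other arrivals and departures keep their usual rates, so (P2) and (P3) still apply to them.

List the holes at time $t$ that are shorter than $\theta$ and whose neighbours are unmarked and stay throughout $I$. Process the revealed arrivals in time order. For each one, delete from the list the first remaining hole, in best-fit order, that could hold it, if there is one. Call the holes left at the end *certified*. Certification depends only on the state at time $t$ and the revealed information.

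A certified hole is untouched during $I$. Indeed, suppose inductively that all holes still listed are present in the real system. If an arrival enters one of them, it is a revealed arrival. That hole is also the first listed hole that fits, so it is deleted.

Call a marked run *certified* if its unmarked items and its flanking items stay throughout $I$, and its holes among $y_2,\dots,y_L$ are certified. All but $O(\tau r)$ marked runs are certified.

*Step 3: the target set $Z$.* For (i), let $Z$ be a small closed interval around $g-s'$ lying above $m$.

For (ii), consider the initial holes of the selected runs that were not marked. By (W3), there is $\nu>0$, independent of $\tau$, such that $\nu r$ of these holes have lengths at mutual distance at least $1/r$.

For each such length $y$, keep the interval $(y,y+1/r)\cap(0,\theta)$ if the hole is certified and no revealed arrival has its size in the interval. Let $Z$ be the union of the kept intervals. Only $O(\tau r)$ intervals are discarded, so $|Z|\ge\nu/2$.

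No item can enter a hole with length in this set $Z$ during $I$. Any item that fits would also fit in the corresponding certified hole, which is shorter.

In both cases we take $O$, and in case (i) also $Z$, small enough for the following. If $\tilde g$ is the span of the first item of a word in $O$, then $\tilde g-Z$ lies in a fixed compact subinterval of $(c_1,b)$. By (D), $H(\tilde g-Z)$ is then bounded below.

*Step 4: favourable times.* Suppose a marked item departs from a certified run that is still unchanged. Call the resulting hole *tagged*, until an item enters it.

For small $\tau$, tagged holes are created at rate at least $\delta r/2$. Their neighbours stay, and $B_{c_0}=o(r)$. So at least $\delta\tau r/2-o(r)$ tagged holes are entered during $I$.

An arrival of size at most $\theta'$ never enters a tagged hole, because some hole always has length in $[\theta',\theta)$. By (9), at least $\delta\tau r/4-o(r)$ tagged holes are therefore entered by arrivals with size in $(\theta,c_2)$.

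Just before such an arrival, no hole of length at least $c_2$ precedes that tagged hole. These arrivals are unrevealed and have rate at most $r$. By (P2), some tagged hole has this property for total time at least $\delta\tau/4-o(1)$.

Put $\ell=\delta/60$. Remove the exceptional times in (10). Remove also the times within $\ell/r$ before a revealed transition or the end of $I$. The remaining set $F$ has measure at least $\delta\tau/10$. At each time in $F$, some tagged hole is preceded by at most $K$ holes of length at least $c_0$.

*Step 5: trials.* From a time in $F$, ask for the following transitions, in order and with no others in between, within time $\ell/r$.

- While some hole of length at least $c_1$ precedes the tagged hole, an item with size in $(c_0,c_1)$ arrives.
- Then an item with size in $\tilde g-Z$ arrives, where $\tilde g$ is the length of the tagged hole.

Each arrival of the first kind enters a preceding hole. It lowers the total length of the preceding holes of length at least $c_0$ by at least $a$. So at most $K\tilde g/a$ such arrivals are needed. The last arrival enters the tagged hole and leaves a remainder in $Z$.

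This sequence has conditional probability bounded below, independently of $r$. By (P3), order $r$ trials succeed. In case (i) this contradicts (8).

In case (ii), each success produces a word close to $(y_0,s_2,y_2,\dots,y_L)$. By Steps 2 and 3, the word survives until time $t+\tau$ unless the newly placed item departs. By (P2), this loses at most a fraction $\tau+o(1)$ of the successes. Since $O$ can be arbitrarily small, (ii) follows. ∎

**Completion of the proof.** We first find $0<\eta<\min(a,m/2)$ and an open interval $I_0\subset(0,1)$ such that, at rational times in $I_0$,
$$\text{almost every word with }y_0>m-\eta\text{ has }s_1+y_1<b. \tag{11}$$

If $b\notin U_t$ for all $t\in(0,1)$, then $g\le b$ almost everywhere, and (11) is clear.

Otherwise, by continuity, there are $\beta>0$ and $I_0$ with $[b-\beta,b]\subset U_t$ for all $t\in I_0$. By (U1), $m<b-\beta$. Take $\eta<\beta$. A word in the support with $y_0>m-\eta$ and $s_1+y_1\ge b$ would have $g-(b-\beta)>m$. This contradicts Lemma 6(i) with $s'=b-\beta$, and proves (11).

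Next we show, by induction on $L$, that
$$\mu_t^L(y_0>m-\eta,\ y_L>\eta)=0\qquad\text{for all rational }t\in I_0. \tag{12}$$
A word with $y_0>m-\eta$ has $g>m$, because $s_1\ge a>\eta$. By (U1)–(U3), almost every such word satisfies $m<s_1<b$ and $[s_1,g)\subset U_t$.

For $L=1$, Lemma 6(i) with $s'=s_1$ gives $y_0+y_1\le m$. This proves (12).

For $L\ge2$, suppose (12) fails. By (11), we can apply Lemma 6(ii) with $s'=s_1+y_1$ to a word in the set in (12). Then (12) fails for $L-1$ at a slightly later time, contrary to the induction hypothesis.

However, order $r$ holes are longer than $m-\eta/2$, and there are at most $2r$ items. So for some fixed $L$, order $r$ pairs of these holes are separated by exactly $L$ items. This contradicts (12). By Lemma 1, Theorem 1 holds under (D). ∎

## 7. Proof of Theorem 1 under (F)

Let $c$ be the least item size with $B_c=o(r)$. By (W1) and (W2), there is $0<c'<c$ such that $H((c',c))=0$ and $B_{c'}$ is of order $r$. Lemma 3(i) and continuity give
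$$\sigma_c=o(r),\quad\text{and only }o(r)\text{ arrivals leave a remainder}\ge c. \tag{13}$$

An item that fits in one hole with length in $[c',c)$ fits in all of them. So only the first of these holes in best-fit order can be entered. Call such a hole *$\delta$-protected* if at least $\delta r$ others precede it.

For time $\delta/20$, a $\delta$-protected hole cannot be entered and remains $(\delta/2)$-protected, as long as its neighbours stay. The same holds for any new hole with length in $[c',c)$ that is later in the order.

A *segment* is a stretch of memory with these properties:

- it begins and ends with a $\delta$-protected hole;
- its $\delta$-protected holes have total length at least $c$;
- it contains no hole of length at least $c$.

Its *depth* is its length minus the length of its first hole. A segment has at least two holes, so its depth is at least $a$.

For small $\delta$, order $r$ holes are $\delta$-protected. Group them consecutively in memory, $\lceil c/c'\rceil$ at a time. Since $R\le6br$ and $B_c=o(r)$, this gives order $r$ disjoint segments of depth at most some constant $D$.

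We claim that order $r$ disjoint segments of depth at most $D$ yield, at a slightly later time and with a smaller $\delta$, order $r$ disjoint segments of depth at most $D-a$. Iterating the claim gives a contradiction.

Thin the segments so that their flanking items are distinct, and mark the first item of each. Write $s$ for its size and $g=y_0+s+y_1$ for its span. Work on a short interval $I$ of length $\tau$. Passing to a subfamily of order $r$, we are in one of two cases.

*Case 1: $g<c$ for all marked items.* The departure of a marked item from an unchanged segment lengthens the first hole. It lowers the depth by at least $a$. Order $r$ such departures occur in $I$.

*Case 2: $g\ge c$ for all marked items.* By (13), we may assume that they have a common size $s\ge c$. We may also assume a common value $s^*$ for the largest item size not exceeding $g$.

Apply Lemma 3(ii) to each pair of consecutive item sizes between $s$ and $s^*$. For large $K$, at most $K$ holes have length in $[s,s^*)$, except for an arbitrarily small part of $I$.

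Tag the holes created by marked departures from unchanged segments, and drop the tag if the segment changes again. Since $B_c=o(r)$ and $\tau$ is small, order $r$ tagged holes are entered. Here we ignore arrivals into other, unprotected holes of a segment, since they affect neither its depth nor its protected holes.

When a tagged hole is entered, no hole of length at least $s^*$ precedes it. So, as in Step 4 above, for a total time bounded below, some tagged hole is preceded by at most $K$ holes of length at least $s$.

From such a time, a bounded number of consecutive arrivals of size $s$ puts one of them in the tagged hole. By (P3), this happens order $r$ times. The remainder has length $y_0+y_1$, which by (13) is less than $c$ in all but $o(r)$ cases. It is later in best-fit order than the original first hole, so it is protected. The total protected length has not decreased, and the depth has fallen by at least $a$.

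In both cases, a new segment can be destroyed during $I$ only by a departure in or next to it. There are at most $D/a+2$ such items, so by (P2) only a fraction $O(\tau)$ of the new segments is lost. This proves the claim, and with it Theorem 1. ∎

## 8. Proof of Theorem 2

The rule is now first fit. Let the sizes be $a_1<\dots<a_k$, with probabilities $p_i>0$, and put $\beta_i=\sum_{j\le i}a_jp_j$. We prove the following by induction on $i$.

**(S$_i$)** W.o.p. only $o(r)$ items of size at most $a_i$ are not contained in $[0,\beta_ir]$.

This is the sorting theorem of [5], strengthened to an exponentially small error probability. By continuity, it holds uniformly on bounded time intervals once it holds at a fixed time.

At an overflow all holes are shorter than $b$, so (S$_k$) gives $R\le Mr+o(r)$ at every overflow in $[0,1]$. Lemma 1 then gives Theorem 2.

Assume (S$_{i-1}$), which is vacuous for $i=1$. Put $\alpha=a_i$, fix $\beta_{i-1}<y<\beta_i$, and let $J=[\beta_{i-1}r,yr)$.

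- Let $Q$ count the items of size at least $\alpha$ that start in $J$.
- Let $B$ count the maximal vacant intervals of length at least $\alpha$ that start in $J$, including $[R,\infty)$ if it does.

For some $\kappa>0$ and all large $r$, we have $Q\le(p_i-\kappa)r$.

Call an item *exceptional* if any of the following holds:

- it is smaller than $\alpha$ and is not contained in $[0,\beta_{i-1}r]$;
- it has size at least $\alpha$ and starts to the left of $J$;
- it lies within distance $b$ of an endpoint of $J$.

By (S$_{i-1}$), there are only $o(r)$ exceptional items at any time. They therefore account for $o(r)$ departures, and hence $o(r)$ arrivals, in bounded time. We absorb these transitions into error terms, together with departures of the leftmost item starting in $J$.

Call an arrival counted by $Q$ *splitting* if it leaves a vacant interval of length at least $\alpha$ immediately to its right.

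**A drift inequality.** Fix $q\ge1$, and put $\psi=1-e^{-B/q}$ and $\Psi=Q+q\psi$. The remaining transitions affect $\Psi$ as follows.

- A counted departure that is not adjacent to an interval counted by $B$ raises $B$ by 1. It changes $\Psi$ by at least $-\psi-C/q$.
- The other counted departures change $\Psi$ by at least $-\psi-Ce^{-B/q}$. They have rate at most $2B$, and $Be^{-B/q}\le q$.
- A counted arrival changes $\Psi$ by at least $\psi-C/q$, and by exactly 1 if it is splitting.
- No other transition lowers $\Psi$.

When $B>0$, every arrival of size $\alpha$ is counted or exceptional. So w.o.p., on time intervals of length at most 1,
$$\Delta Q\ge\kappa r\int\psi\,dt+\sum_{\text{splitting arrivals}}(1-\psi)-Cr/q-o(r). \tag{14}$$
Since $q$ is arbitrary, $Q$ is nondecreasing up to $o(r)$.

Suppose that $\{Q(0)\le|J|/\alpha-\epsilon r\}$ is not negligible for some $\epsilon>0$, and take typical paths in it. Among the $T$ unit intervals before time $0$, one has $\Delta Q\le r/T$. Let $T\to\infty$ slowly and shift time. Then on $[0,1]$ we have $\Delta Q=o(r)$ and $Q\le|J|/\alpha-\epsilon r/2$.

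By (14), $\int_0^1\psi\,dt\le C/q+o(1)$ for every $q$. This has two consequences.

- We have $B\le q$ except for total time $C/q+o(1)$. By continuity, $B=o(r)$ throughout.
- Only $o(r)$ arrivals are splitting. This follows from (14), because the sum of $\psi$ over all arrivals is $r\int\psi\,dt+o(r)$.

**Collecting the slack.** At some time in $[0,1/2]$, no vacant interval of length at least $\alpha$ starts before $yr$. Otherwise every arrival of size $\alpha$ would be counted or exceptional, and $Q$ would increase by at least $\kappa r/2-o(r)$.

Define the *slack* of a word $(y_0,s_1,\dots,s_L,y_L)$ to be its total length minus $L\alpha$. At the time just found, the holes in $J$ and the excesses of item sizes over $\alpha$ total at least $\alpha\epsilon r/2-o(r)$. Each term is at most $b$.

So for a large fixed $L$, there are order $r$ disjoint runs of $L$ counted items with slack at least $\alpha$. By continuity, this also holds at a fixed rational time. We may discard the $o(r)$ runs that contain a hole of length at least $\alpha$.

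On a short time interval, tag the holes created when the first item of an unchanged run departs. Since $B=o(r)$, order $r$ tagged holes are entered before their runs are otherwise disturbed. By (P2), tagged holes of undisturbed runs are therefore present for a total time bounded below. For large $q$, this remains true if we also require $B\le q$.

From such a time, ask for $q$ consecutive arrivals of size $\alpha$. Either one of them is exceptional or splitting, or one enters the tagged hole. The first outcome occurs only $o(r)$ times. By (P3), order $r$ tagged holes receive a non-splitting item of size $\alpha$.

Each such replacement leaves the word
$$(y_0+s_1+y_1-\alpha,\ s_2,\ y_2,\dots,s_L,\ y_L).$$
It has $L-1$ items and the same slack, and its holes are shorter than $\alpha$. Only departures and exceptional arrivals can disturb it. So order $r$ of these words survive to the end of the interval, if the interval is short enough.

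Repeat until $L=1$. The replacement then leaves a remainder equal to the slack, which is at least $\alpha$. It is therefore splitting, a contradiction.

Thus $Q\ge|J|/\alpha-o(r)$ w.o.p. The counted items have total size at most $|J|+b$, so all but $o(r)$ of them have size exactly $\alpha$. Letting $y\uparrow\beta_i$ proves (S$_i$). ∎
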